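\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\so}{\mathfrak s}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dispersion on almost every step 2 stratified Lie group]{Dispersion for the Schr\"odinger operator on almost every step 2 stratified Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

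\begin{abstract}
Consider the Schr\"odinger propagator of a sublaplacian on a step~2 stratified Lie group with $m$ generators, second layer of dimension $p$ and radical index $k$. Bahouri, Fermanian-Kammerer and Gallagher obtained the decay exponent $(k+p-1)/2$ under a maximal rank hypothesis and a strong spectral localization of the data. We dispense with both conditions and show that the relevant exponent is $\sigma_*=(k+\min(p-1,n))/2$. Here $n$ is the dimension of a manifold of complex structures, and is close to $m^2/4$ for a typical group. No group has a larger exponent. Free groups have exactly this exponent, and we find the exact range of their Strichartz estimates. Almost every group has exponent at least $\sigma_*-2\sqrt{\sigma_*}$, and a loss of this order does occur on open sets of groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dispersive inequalities}
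A dispersive inequality bounds the $L^1\to L^\infty$ norm of a propagator by a negative power of time. That power governs the Strichartz estimates given by the $TT^*$ method \cite{kt}, and through them much of the nonlinear theory. For the Schr\"odinger equation on a euclidean space the exponent is half the dimension. For a sublaplacian on a nilpotent group it depends on the Lie algebra in a way which is poorly understood, even in step~2.

\medskip
\noindent Bahouri, G\'erard and Xu \cite{bgx} discovered that there is no decay at all on the Heisenberg group. Del Hierro \cite{dh} found the exponent $(p-1)/2$ on H-type groups with a center of dimension $p$; see \cite{ho,st} for later work on these groups. General step~2 groups were taken up by Bahouri, Fermanian-Kammerer and Gallagher \cite{bfg}, whose paper is our starting point. They identified $(k+p-1)/2$ as the natural exponent, $k$ being the radical index. They proved it when the Hessian of every eigenvalue of the sublaplacian has maximal rank, for data localized with respect to each of the underlying harmonic oscillators. They also showed that direct products decay more slowly, and they left Strichartz estimates open.

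\medskip
\noindent Since then, space-time estimates in anisotropic norms have been derived from restriction theorems on Heisenberg and H-type groups \cite{bbg,bf}. The $L^p$ theory of waves and spectral multipliers has been developed on much wider classes of step~2 groups \cite{mm2,ni,ya}. To our knowledge, however, \cite{bfg} remains the most general published result on the rate of dispersion. Its hypothesis excludes all free groups with at least four generators, as well as open sets of groups. The aim of this paper is to find how fast the solutions decay on a typical group.

\subsection{Stratified Lie groups of step 2}
Let $m\geq3$ and let $\so$ be the space of real skew-symmetric $m\times m$ matrices. It has dimension $N=m(m-1)/2$, and we give it the scalar product $\langle\mu,W\rangle=\frac12\tr({}^t\mu W)$. An injective linear map $B:\R^p\to\so$ defines a group $G=G_B=\R^m\times\R^p$ by
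$$
(x,z)\cdot(x',z')=\big(x+x',z+z'+\tfrac12[x,x']\big),\qquad \lambda\cdot[x,x']=B(\lambda)x\cdot x'.
$$
Let $X_1,\dots,X_m$ be the left invariant vector fields equal to $\partial_{x_1},\dots,\partial_{x_m}$ at the origin, and let $\LL=-\Delta_G=-\sum X_j^2$. Every sublaplacian on a step~2 stratified group with $m$ generators has this form. The operator $\LL$ is homogeneous of degree~$2$ for the dilations $(x,z)\mapsto(rx,r^2z)$, and $Q=m+2p$ is the homogeneous dimension. ``Almost every group'' will always refer to Lebesgue measure on the linear maps $B$, that is on the structure constants, with $m$ and $p$ fixed.

\medskip
\noindent Let $2d$ be the maximal rank of the matrices $B(\lambda)$. The radical index is $k=m-2d$. We set
\begin{equation}\label{defn}
n:=d(d-1)+2dk=\dim\frac{O(m)}{U(d)\times O(k)}\,,\qquad
\sigma_*:=\frac{k+\min(p-1,n)}2\,.
\end{equation}

\subsection{The Fourier transform and the sublaplacian}
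For $\mu\in\so$ of rank at most $2d$, the Hermitian matrix $i\mu$ has eigenvalues $\pm\eta_j(\mu)$, with $0\leq\eta_1\leq\dots\leq\eta_d$, and $k$ further zeros. The functions $\eta_j$ are $1$-Lipschitz and $|\mu|^2=\sum\eta_j^2$.

\medskip
\noindent Write $f^\lambda(x)=\int\e^{-i\lambda\cdot z}f(x,z)\,dz$. This transform turns $\LL$ into $\LL_\mu=-(\nabla_x+\frac i2\mu x)^2$, where $\mu=B(\lambda)$. When $\mu$ has rank $2d$, the spectrum of $\LL_\mu$ consists of the numbers $\zeta(\alpha,\mu)+|\nu|^2$, with $\alpha\in\N^d$, $\nu\in\R^k$ and
$$
\zeta(\alpha,\mu):=\sum_{j=1}^d(2\alpha_j+1)\eta_j(\mu).
$$
In particular $\LL_\mu\geq|\mu|$. By Hulanicki's theorem \cite{hu}, the convolution kernel $K_\psi$ of $\psi(\LL)$ stays bounded in $\mathcal S(G)$ when $\psi$ stays bounded in $\mathcal D(\R)$. When $\mu=B(\lambda)$ has rank $2d$, the inversion formula (see \cite{bfg}) gives
\begin{equation}\label{trace}
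K_\psi^\lambda(0)=(2\pi)^{-d-k}\,\eta_1(\mu)\cdots\eta_d(\mu)\sum_{\alpha\in\N^d}\int_{\R^k}\psi\big(\zeta(\alpha,\mu)+|\nu|^2\big)\,d\nu .
\end{equation}
The solution of $(i\partial_t-\Delta_G)f=0$ with data $f_0$ is $\e^{it\LL}f_0$. We measure its decay under the ordinary spectral localization.

\begin{definition}
The dispersive exponent $\sigma(G)$ is the supremum of the numbers $\sigma\geq0$ such that, for every $\varphi\in\mathcal D(]0,\infty[)$,
\begin{equation}\label{disp}
\forall t\in\R,\qquad\|\e^{it\LL}\varphi(\LL)f_0\|_{L^\infty(G)}\leq C_\varphi(1+|t|)^{-\sigma}\|f_0\|_{L^1(G)}.
\end{equation}
\end{definition}

\subsection{Examples}
\subsubsection{H-type groups} Here $k=0$ and $\sigma(G)=(p-1)/2$, by \cite{dh}.

\subsubsection{Products of Heisenberg groups} The product of $p$ three-dimensional Heisenberg groups has $\sigma_*=(p-1)/2$, but $\sigma(G)=0$ by \cite{bfg}. A lower bound close to $\sigma_*$ must therefore admit exceptions.

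\subsubsection{Free groups} The free group $N_{m,2}$ corresponds to $p=N$ and $B={\rm Id}$. In that case
\begin{equation}\label{generic}
k=0,\ \ n=\frac{m(m-2)}4\quad\text{for even }m,\qquad k=1,\ \ n=\frac{m^2-1}4\quad\text{for odd }m.
\end{equation}
Since $N=n+d^2$, we have $\sigma_*=(k+n)/2$.

\subsubsection{Generic groups} For any $1\leq p\leq N$, the maps $B$ which are injective and satisfy \eqref{generic} form an open set of full measure.

\subsection{Main results}
The first theorem determines the dispersive exponent of almost every group, in all dimensions, up to a term of lower order.

\begin{theorem}\label{thgeneric}
Let $m\geq3$ and $1\leq p\leq N$. Every group $G_B$ satisfies $\sigma(G_B)\leq\sigma_*$, and almost every group satisfies
\begin{equation}\label{sqrt}
\sqrt{\sigma_*}-1\leq\sqrt{\sigma(G_B)}\leq\sqrt{\sigma_*}\,.
\end{equation}
More precisely, for almost every $B$ and every even integer $q\geq4$,
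\begin{equation}\label{precise}
\sigma(G_B)\geq\Big(\frac12-\frac1q\Big)\big(k+\min(n,p+2-q)\big).
\end{equation}
\end{theorem}

\noindent There is thus a transition at $p=n+1\approx m^2/4$, about halfway through the possible values of $p$. Below it, the exponent $(k+p-1)/2$ of \cite{bfg} is correct to leading order for almost every group. Above it, that exponent is attained by no group, and the rate saturates. If $p\geq n+2$, taking $q\in\{p-n+1,p-n+2\}$ in \eqref{precise} gives
$$
\sigma_*-\sigma(G_B)\leq\frac{n+k}{p-n+1}\,,
$$
so the loss is bounded when $p/n$ stays away from $1$. For free groups there is no loss.

\begin{theorem}\label{thfree}
On $N_{m,2}$, $m\geq3$, the estimate \eqref{disp} holds with
$$
\sigma=\sigma_*=\begin{cases}m(m-2)/8&\text{if $m$ is even,}\\ (m^2+3)/8&\text{if $m$ is odd.}\end{cases}
$$
Moreover, for a suitable $\varphi$, $\|\e^{it\LL}\varphi(\LL)\|_{L^1\to L^\infty}\geq c\,|t|^{-\sigma_*}$ for all large $|t|$.
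\end{theorem}

\noindent The bound \eqref{sqrt} allows a loss of $2\sqrt{\sigma_*}\leq\sqrt{2p}$. This order cannot be improved anywhere below the transition.

\begin{proposition}\label{proploss}
Let $k$ and $n$ be given by \eqref{generic}, and let $16\leq p\leq n+1$. There is a nonempty open set of maps $B$ for which
$$
\sigma(G_B)\leq\sigma_*-\frac{\sqrt p-4}{12}\,.
$$
\end{proposition}

\noindent Since only $\LL$ is localized in \eqref{disp}, we obtain Strichartz estimates in the usual Sobolev spaces.

\begin{corollary}\label{corstr}
Let $2\leq q\leq\infty$ and $2\leq r<\infty$. The inequality
\begin{equation}\label{str}
\|\e^{it\LL}f_0\|_{L^q(\R,L^r(G))}\leq C\big\|\LL^{\frac Q2(\frac12-\frac1r)-\frac1q}f_0\big\|_{L^2(G)}
\end{equation}
holds on $N_{m,2}$ if and only if $\frac1q\leq\sigma_*(\frac12-\frac1r)$. This condition is necessary on every group $G_B$. If $\sigma_*>1$, then on almost every group \eqref{str} holds whenever $\frac1q<(\sqrt{\sigma_*}-1)^2(\frac12-\frac1r)$.
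\end{corollary}

\noindent We do not compute $\sigma(G)$ for an arbitrary given group, and our proof does not describe the null set in Theorem~\ref{thgeneric}.

\subsection{Strategy of the proof}
In \cite{bgx,dh,bfg} the kernel is expanded in the spectral index $\alpha$, and each term is treated by stationary phase. On a typical group the eigenvalues $\eta_j$ may cross or vanish, and the Hessians may degenerate. We use instead the heat kernel at complex time, as is also done in \cite{ya}. Its partial Fourier transform is the restriction to $B(\R^p)$ of one function $F_t$ on $\so$, which does not depend on the group.

\medskip
\noindent The first step is a bilinear $L^2$ estimate for $F_t$. This function is invariant under $O(m)$. Hence a piece of $F_t$ at frequency $W$ has many almost orthogonal rotated copies, and must be small. The same mechanism underlies the radial lemma of Strauss \cite{str}. If all $\eta_j(W)$ are at least of order $t$, the orbit of $W$ has that size in at least $n$ directions, and this is where $n$ comes from. The other frequencies are carried by a thin set of matrices $\mu$. We prove this by deforming the contour, a classical tool for heat kernels \cite{bgg}.

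\medskip
\noindent The second step transfers the bilinear estimate to almost every subspace of $\so$, by an averaging argument in the spirit of projection theorems \cite{ka}. We choose a law for $B$ whose density has compact spectrum. The expectation of the $q$-th power of the kernel then factors into $q$ operators, and the bilinear estimate applies to $q-2$ of them.

\medskip
\noindent The lower bounds come from examples of Knapp type. The loss in Proposition~\ref{proploss} is due to critical points of corank about $\sqrt p$. Their role in generic families of oscillatory integrals is familiar from the work of Arnold \cite{ar}.

\subsection{Organization of the paper}
Section~\ref{secexp} introduces $F_t$, and Section~\ref{secbil} proves the bilinear estimate. The dispersive and Strichartz estimates are derived in Section~\ref{secend}. All the optimality statements are proved in Section~\ref{secopt}.

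\medskip
\noindent In Sections~\ref{secexp} to~\ref{secend} we are in the situation \eqref{generic}, so $d=\lfloor m/2\rfloor$ and $k\in\{0,1\}$. Negative times are handled by complex conjugation. We write $D(\mu,r)$ for a closed ball of $\so$, and $(\cdot|\cdot)$ for the Hermitian product, linear in the first variable. The spectrum of a function is the support of its Fourier transform. The constants $C$ and $c$, and those implicit in $O(t^{-\infty})$, never depend on $t$ or on the points and scales under consideration.

\section{Explicit representation of the solutions}\label{secexp}

\subsection{The convolution kernel}
For $t\geq1$ put $\tau=1-it$ and $\phi(\eta)=\eta\coth(\tau\eta)$. For $x\in\R^m$ and $\mu\in\so$ define
\begin{equation}\label{defF}
F_t(x,\mu):=(4\pi)^{-\frac m2}\,\tau^{-\frac k2}\prod_{j=1}^d\frac{\eta_j(\mu)}{\sinh(\tau\eta_j(\mu))}\ \exp\Big(-\frac14\,x\cdot\phi(i\mu)x\Big).
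\end{equation}
By Mehler's formula (see \cite{ga} and \cite[Proposition~4]{mm1}), continued analytically in time, $F_t(x,B(\lambda))$ is the partial Fourier transform of the kernel of $\e^{-\tau\LL}$ on $G_B$. Clearly
\begin{equation}\label{inv}
\forall U\in O(m),\qquad F_t(Ux,U\mu U^{-1})=F_t(x,\mu).
\end{equation}
Let $\omega\in L^1\cap L^\infty(\R^p)$ be smooth and nonzero near the origin. The kernel of $\omega(D_z)\e^{-\tau\LL}$ is
\begin{equation}\label{defK}
K^B_t(x,z):=(2\pi)^{-p}\int_{\R^p}\e^{i\lambda\cdot z}\,\omega(\lambda)F_t(x,B(\lambda))\,d\lambda.
\end{equation}

\begin{proposition}\label{reduction}
Let $2\leq q\leq\infty$ and $\sigma\geq 0$. If $\|K_t^B\|_{L^q(G)}\leq Ct^{-\sigma}$ for all $t=2^j$, $j\in\N$, then \eqref{disp} holds on $G_B$.
\end{proposition}

\begin{proof}
Bounded times are covered by Hulanicki's theorem, so let $t\geq1$. Take $\tilde\omega\in\mathcal D(\R^p)$ with $\omega\tilde\omega=1$ near $0$. Since $\LL_{B(\lambda)}\geq|B(\lambda)|\geq c|\lambda|$, there is $\theta_0\geq1$ such that for $\theta\geq\theta_0$
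$$
\e^{i\theta t\LL}\varphi(\theta\LL)=\big(\omega(D_z)\e^{(i\theta t-1)\LL}\big)\,\big(\e^{\LL}\varphi(\theta\LL)\big)\,\tilde\omega(D_z).
$$
Choose $\theta\in[\theta_0,2\theta_0]$ so that $\theta t$ is a power of $2$. The last factor is bounded on $L^1$. The middle one maps $L^1$ to $L^{q'}$, uniformly in $\theta$. The first one maps $L^{q'}$ to $L^\infty$ with norm at most $\|K^B_{\theta t}\|_{L^q}$. Finally, the left-hand side is conjugate to $\e^{it\LL}\varphi(\LL)$ by a dilation of ratio $\sqrt\theta$.
\end{proof}

\subsection{The size of $F_t$}
We need a norm in $x$ which controls point values and is both Hilbertian and invariant under rotations. For $R\geq0$ let
$$
S_R:=\{x\in\R^m:R-1<|x|<R+1\},\qquad\|u\|_R^2:=\sum_{l=0}^m\int_{S_R}|\nabla^lu|^2\,dx.
$$
If $|x|=R$, then $S_R$ contains the open unit ball centered at $x$. Hence $|u(x)|\leq C\|u\|_R$, with $C$ independent of $R$.

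\begin{lemma}\label{size}
For all $t\geq1$, $\mu\in\so$ and $R\geq0$,
$$
\|F_t(\cdot,\mu)\|^2_{L^2(\R^m)}\leq C\e^{-|\mu|}\qquad\text{and}\qquad\|F_t(\cdot,\mu)\|_R^2\leq Ct^{-k}\e^{-|\mu|/2}.
$$
\end{lemma}

\begin{proof}
For real $\eta$ we have $\re\phi(\eta)=\eta\sinh\eta\cosh\eta/|\sinh\tau\eta|^2>0$, the value at $0$ being $|\tau|^{-2}$. A Gaussian integration gives $\|F_t(\cdot,\mu)\|_{L^2}^2=C\prod\eta_j/\sinh(2\eta_j)$, and the first bound follows.

Since $|\sinh\tau\eta|\geq|\sinh\eta|$ and $|\cosh\tau\eta|\leq\cosh\eta$, we also have
$$
|\phi(\eta)|\leq1+|\eta|,\qquad|\phi(\eta)|^2\leq(1+|\eta|)\re\phi(\eta).
$$
Put $\mathcal Q(x)=\re\,(x\cdot\phi(i\mu)x)$, so that $|\phi(i\mu)x|^2\leq(1+|\mu|)\mathcal Q(x)$. For $l\leq m$ it follows that
$$
|\nabla_x^lF_t(x,\mu)|^2\leq C(1+|\mu|)^m|F_t(0,\mu)|^2\e^{-\mathcal Q(x)/4}=C'(1+|\mu|)^m\|F_t(\cdot,\mu)\|_{L^2}^2\,g(x),
$$
where $g$ is the probability density proportional to $\e^{-\mathcal Q/4}$. This settles the case $k=0$.

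If $k=1$ we must check that $\int_{S_R}g\leq C/t$. Let $\Gamma(r)=\int_{|x|\leq r}g$. The variance of $g$ along a vector of $\ker\mu$ is $2|\tau|^2$, so $\Gamma(r)\leq Cr/t$. This suffices for $R\leq2$. Since $g$ decreases along rays, $r^{-m}\Gamma(r)$ is nonincreasing. For $R\geq2$ we deduce that $\Gamma(R+1)-\Gamma(R-1)\leq C\,\Gamma(R-1)/R\leq C/t$.
\end{proof}

\section{A bilinear estimate}\label{secbil}

All our dispersive estimates will follow from the next result.

\begin{proposition}\label{bilinear}
Let $t\geq1$, $x\in\R^m$ and $0<a,b\leq1$. If the spectra of $u,v\in L^2(\so)$ lie in balls of radii $1/a$ and $1/b$, with arbitrary centers, then
$$
\Big|\int_\so F_t(x,\mu)u(\mu)v(\mu)\,d\mu\Big|\leq Ct^{-\frac k2}(1+tab)^{-\frac n2}\|u\|_{L^2}\|v\|_{L^2}.
$$
\end{proposition}

\noindent By symmetry we may assume $b\leq a$. Lemma~\ref{size} gives $|F_t|\leq Ct^{-k/2}$, so we may also assume that $tab$ exceeds a large constant. Then $t$ is large and $3/b\leq t/8$. We write $F=F_t$.

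\subsection{Reduction to a local $L^2$ estimate}
Fix a radial $\beta\in\mathcal S(\so)$ such that $\hat\beta=1$ on $D(0,2)$ and $\hat\beta=0$ outside $D(0,3)$. For $W\in\so$ set
$$
\Pi_Wf(\mu):=\int_\so f(\mu-b\nu)\,\beta(\nu)\,\e^{ib\langle W,\nu\rangle}\,d\nu.
$$
This is the Fourier multiplier with symbol $\hat\beta(b(\cdot-W))$. The spectrum of $uv$ lies in some ball $D(-W_0,2/b)$. Hence $\int Fuv=\int(\Pi_{W_0}F)uv$, and this is at most $\|u\,\Pi_{W_0}F\|_{L^2}\|v\|_{L^2}$ in modulus.

Tile $\so$ by cubes $\mathcal C$ of diameter $a$. After a modulation of $u$, the inequalities of Sobolev and Bernstein give $\sum_{\mathcal C}a^N\sup_{\mathcal C}|u|^2\leq C\|u\|_{L^2}^2$. It is therefore enough to prove that, for all $\mu_0,W_0\in\so$,
\begin{equation}\label{local}
\int_{D(\mu_0,a)}|\Pi_{W_0}F(x,\mu)|^2\,d\mu\leq Ca^Nt^{-k}(tab)^{-n}.
\end{equation}

\subsection{The small eigenvalues of $W_0$}
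Put $w_j=\eta_j(W_0)$. If $|W_0|\leq t^{n+1}$, let $s$ be the number of indices $j$ with $w_j\leq t/8$. Otherwise let $s=0$. We set
$$
n':=s(s-1)+2sk,\qquad\Lambda:=(\log t)^2,\qquad\eps:=\Lambda/t,\qquad\rho:=t^{-2/3}.
$$
If $s=0$ we put $\chi=0$. If $s\geq1$ we put
$$
\mathcal O:=\{\mu\in\so:|\mu|\leq\Lambda,\ \eta_s(\mu)\geq2\rho\},\qquad
\chi(\mu):=(2\pi\eps^2)^{-\frac N2}\int_{\mathcal O}\e^{-|\mu-\nu|^2/2\eps^2}\,d\nu.
$$
The function $\chi$ takes values in $[0,1]$ and is invariant under conjugation by $O(m)$. The proof of the next lemma is postponed to Section~\ref{prooflemmas}.

\begin{lemma}\label{nonstat}
Let $1\leq s\leq d$ and $|W|\leq2t^{n+1}$. Suppose that $|Wy|\leq t|y|/4$ for all $y$ in a subspace of $\R^m$ of dimension $2s+k$. Then, uniformly in $x$ and $W$,
$$
\int_\so\e^{-i\langle W,\mu\rangle}\chi(\mu)F(x,\mu)\,d\mu=O(t^{-\infty}).
$$
\end{lemma}

\noindent When $s\geq1$ the lemma applies to every $W\in D(W_0,3/b)$, since $3/b\leq t/8$. Thus $\Pi_{W_0}(\chi F)=O(t^{-\infty})$ uniformly, and it remains to prove \eqref{local} for $F^\flat:=(1-\chi)F$.

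We regard $F^\flat$ as a function of $\mu$ with values in the Hilbert space of norm $\|\cdot\|_R$, where $R=|x|$. We claim that
\begin{equation}\label{flat}
\forall\mu_1\in\so,\qquad\int_{D(\mu_1,2a)}\|F^\flat(\mu)\|_R^2\,d\mu\leq Ca^Nt^{-k}(tab)^{-n'}\e^{-|\mu_1|/4}.
\end{equation}
For $s=0$ this follows from Lemma~\ref{size}. Let $s\geq1$. Since $\rho/\eps=t^{1/3}/\Lambda$, we have $1-\chi=O(t^{-\infty})$ where $\eta_s\geq3\rho$ and $|\mu|\leq\Lambda-1$. Also $\e^{-|\mu|/4}=O(t^{-\infty})$ where $|\mu|\geq\Lambda-1$. Hence
$$
\|F^\flat(\mu)\|_R^2\leq Ct^{-k}\e^{-|\mu|/4}\big({\bf 1}_{\eta_s(\mu)\leq3\rho}+t^{-n}\big).
$$
The set $\{\eta_s\leq3\rho\}$ lies within distance $C\rho$ of the algebraic set of matrices of rank at most $2(d-s)$. The latter has codimension
$$
\binom{2s+k}2=n'+s^2\geq\frac32\,n'.
$$
By Wongkew's theorem \cite{wo}, if $r\leq Ca$, the $r$-neighborhood of a fixed real algebraic set of codimension $j$ meets any ball of radius $2a$ in a volume $O(r^ja^{N-j})$. Now $ta^{3/2}\geq tab\geq1$. Therefore $\rho\leq a$ and
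$$
(\rho/a)^{3n'/2}=(ta^{3/2})^{-n'}\leq(tab)^{-n'}.
$$
This proves \eqref{flat}.

\subsection{End of the proof: rotations and orthogonality}
Let $a'=ca/(1+|\mu_0|)$ with $c$ small, and let $\mathcal U=\{U\in SO(m):\|U-{\rm Id}\|\leq a'\}$. Conjugation by an element of $\mathcal U$ moves $\mu_0$ by at most $a$. Choose a maximal family $U_1,\dots,U_{\mathcal N}$ in $\mathcal U$ such that the points $W_l=U_lW_0U_l^{-1}$ are $1/b$-separated. Let us show that
\begin{equation}\label{count}
\mathcal N\geq c\,(tab)^{n-n'}(1+|\mu_0|)^{-n}.
\end{equation}

By maximality, $\mathcal U$ is covered by $\mathcal N$ left translates of the set
$$
\mathcal U'=\{U\in SO(m):\|U-{\rm Id}\|\leq2a',\ |[U,W_0]|\leq1/b\},
$$
where the norm of $\so$ is extended to all matrices by the same formula. The map $U\mapsto A=(U-{}^tU)/2$ is a chart of $SO(m)$ near the identity. The skew-symmetric part of $[U,W_0]$ is $[A,W_0]$. So on $\mathcal U'$ we have $|A|\leq Ca'$ and $|[A,W_0]|\leq1/b$. Comparing Haar measures, we get
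$$
\mathcal N\geq c\prod_{j=1}^N\max(1,a'b\,\varsigma_j),
$$
where the $\varsigma_j$ are the singular values of $\ad W_0$ on $\so$.

Among these singular values are the numbers $w_i+w_j$ with $i<j$, and also the $w_j$ if $k=1$, each counted twice. This makes $n$ values, of which $n'$ involve only indices $\leq s$. If $|W_0|\leq t^{n+1}$, the other $n-n'$ values exceed $t/8$, and \eqref{count} follows. If $|W_0|>t^{n+1}$, one singular value exceeds $ct^{n+1}$, because $m\geq3$. Since $ab\,t^{n+1}\geq t^n\geq(tab)^n$, \eqref{count} holds in this case too.

\medskip
\noindent Next, let $f$ be bounded and Hilbert valued, and fix $\mu$. Then $\Pi_Wf(\mu)=\hat g(-bW)$, with $g(\nu)=f(\mu-b\nu)\beta(\nu)$. The points $bW_l$ are $1$-separated, so Sobolev's inequality bounds $\sum_l\|\hat g(-bW_l)\|^2$ by $C\|\hat g\|_{H^N}^2$. By Plancherel's formula,
\begin{equation}\label{bessel}
\sum_l\|\Pi_{W_l}f(\mu)\|^2\leq C\int_\so\|f(\mu-b\nu)\|^2(1+|\nu|)^{-N-n-1}\,d\nu.
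\end{equation}
By \eqref{inv} and the invariance of $\chi$, $\beta$ and $\|\cdot\|_R$,
$$
\|\Pi_{W_l}F^\flat(U_l\mu U_l^{-1})\|_R=\|\Pi_{W_0}F^\flat(\mu)\|_R.
$$
Combining this with \eqref{bessel} and \eqref{flat}, we obtain
\begin{align*}
\mathcal N\int_{D(\mu_0,a)}\|\Pi_{W_0}F^\flat\|_R^2\,d\mu
&\leq\int_{D(\mu_0,2a)}\sum_l\|\Pi_{W_l}F^\flat\|_R^2\,d\mu\\
&\leq Ca^Nt^{-k}(tab)^{-n'}\int_\so\e^{-|\mu_0-b\nu|/4}(1+|\nu|)^{-N-n-1}\,d\nu\\
&\leq Ca^Nt^{-k}(tab)^{-n'}(1+|\mu_0|)^{-n}.
\end{align*}
In view of \eqref{count} this gives \eqref{local}. Proposition~\ref{bilinear} is thus reduced to Lemma~\ref{nonstat}.

\subsection{Proof of Lemma \ref{nonstat}}\label{prooflemmas}
We shall move $\mu$ into the complex domain. The following lemma ensures that the Gaussian factor in \eqref{defF} stays bounded, however large $x$ is.

\begin{lemma}\label{accretive}
Let $H$ and $Y$ be Hermitian matrices of size $d'\leq d$, with $\rho/2\leq H\leq2\Lambda$ and $0\leq Y\leq1$. Put $M=H+i\eps Y$. If $t$ is large enough, then $\re(\phi(M)\xi|\xi)\geq0$ for all $\xi\in\C^{d'}$.
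\end{lemma}

\begin{proof}
The Hermitian part of $\tau M$ is $H+\Lambda Y>0$. So $\phi(M)$ is well defined, and the partial fraction expansion of $\coth$ gives
$$
\phi(M)=\sum_{|l|\leq t^4}M(\tau M+i\pi l)^{-1}+O(\Lambda^2t^{-3}).
$$
The remainder is estimated by pairing $l$ with $-l$. Set $\xi_l=(\tau M+i\pi l)^{-1}\xi$. Then
$$
\re(M\xi_l|\xi)=\re\big(\bar\tau|M\xi_l|^2-i\pi l(M\xi_l|\xi_l)\big)=|M\xi_l|^2+\pi\eps\,l\,(Y\xi_l|\xi_l).
$$
The term $l=0$ equals $|\xi|^2/(1+t^2)$ and absorbs the remainder. It is therefore enough to show that
\begin{equation}\label{positive}
\sum_{|l|\leq t^4}l\,(Y\xi_l|\xi_l)\geq0.
\end{equation}

We have $\xi_l=(i\pi)^{-1}(l-A)^{-1}\xi$, where
$$
A=\frac{i\tau M}\pi=\frac1\pi\big(tH-\eps Y+i(H+\Lambda Y)\big).
$$
The eigenvalues $z_1,\dots,z_{d'}$ of $A$ satisfy $t^{1/3}/7\leq\re z_j\leq t\Lambda$ and $0<\im z_j\leq\Lambda$. Choose distinct integers $l_j\in[\re z_j,\re z_j+d]$. Then $|l_j-z_j|\leq2\Lambda$ and $t^{1/3}/7\leq l_j\leq t^4$.

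The matrix $\det(l-A)\,(l-A)^{-1}$ is a polynomial in $l$ of degree $d'-1$. Lagrange interpolation at the points $l_j$ gives $\xi_l=\sum_jc_j(l)\xi_{l_j}$, with
$$
c_j(l)=\frac{l_j-z_j}{l-z_j}\prod_{j'\neq j}\frac{l_j-z_{j'}}{l_j-l_{j'}}\cdot\frac{l-l_{j'}}{l-z_{j'}}\,.
$$
For $l<0$ the three types of fractions are bounded by $2\Lambda/|l|$, $1+2\Lambda$ and $2$ respectively. So $|c_j(l)|\leq C\Lambda^d/|l|$, and since $Y\geq0$,
$$
\sum_{-t^4\leq l<0}|l|\,(Y\xi_l|\xi_l)\leq C\Lambda^{2d}\log t\,\sum_j(Y\xi_{l_j}|\xi_{l_j})\leq\sum_jl_j\,(Y\xi_{l_j}|\xi_{l_j})
$$
for large $t$. This implies \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nonstat}]
Let $\mathcal O'$ be the closed $\rho$-neighborhood of $\mathcal O$. Denote by $E_r(\mu)\subset\C^m$ the spectral subspace of $i\mu$ for $[r,\infty[$. For $r>0$ its complex conjugate is the spectral subspace for $]-\infty,-r]$, and the two are orthogonal.

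\smallskip
\noindent\emph{Choice of a direction.} We construct a smooth Hermitian matrix $Y(\mu)$, supported in $|\mu|\leq2\Lambda$ and with range in $E_{\rho/2}(\mu)$, such that
\begin{equation}\label{Y}
0\leq Y\leq1,\qquad|\tr(WY)|\leq\frac t2\tr Y,\qquad\tr Y\geq\frac12\ \text{ on }\mathcal O',\qquad|\nabla Y|\leq t^C.
\end{equation}
Let $\nu\in\mathcal O'$. Then $\eta_s(\nu)\geq\rho$, so the vectors $\xi+\bar\xi$ with $\xi\in E_\rho(\nu)$ form a subspace of $\R^m$ of dimension at least $2(d-s+1)$. It meets the subspace in the statement nontrivially. Hence there is a unit vector $\xi_\nu\in E_\rho(\nu)$ with $|W(\xi_\nu+\bar\xi_\nu)|\leq\sqrt2\,t/4$. Since $W$ is skew-symmetric, $(W\bar\xi_\nu|\xi_\nu)=0$. Therefore
$$
|(W\xi_\nu|\xi_\nu)|\leq\sqrt2\,t/4.
$$
Fix a smooth $h:\R\to[0,1]$, equal to $0$ on $]-\infty,1/2]$ and to $1$ on $[1,\infty[$. Put $\xi_\nu(\mu)=h(i\mu/\rho)\xi_\nu\in E_{\rho/2}(\mu)$. If $|\mu-\nu|\leq t^{-n-3}$, then $|\xi_\nu(\mu)-\xi_\nu|\leq t^{-n-2}$. Since $|W|\leq2t^{n+1}$, for such $\mu$ we have
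$$
\frac12\leq|\xi_\nu(\mu)|^2\leq1,\qquad|(W\xi_\nu(\mu)|\xi_\nu(\mu))|\leq\frac t2\,|\xi_\nu(\mu)|^2.
$$
Take finitely many smooth $\theta_\nu\geq0$, supported in balls $D(\nu,t^{-n-3})$ with $\nu\in\mathcal O'$, such that $\sum\theta_\nu\leq1$, with equality on $\mathcal O'$, and $\sum|\nabla\theta_\nu|\leq Ct^{n+3}$. Then $Y(\mu)=\sum_\nu\theta_\nu(\mu)\,\xi_\nu(\mu)\xi_\nu(\mu)^*$ satisfies \eqref{Y}.

\smallskip
\noindent\emph{Deformation of the contour.} The matrix $Y-\bar Y$ is skew-symmetric and purely imaginary. For $0\leq r\leq1$ set
$$
\mu_r:=\mu+r\eps\big(Y(\mu)-\bar Y(\mu)\big)\in\so\otimes\C.
$$
The product $\prod_j\sinh(\tau\eta_j)/\eta_j$ equals $\tau^d\prod_{l\geq1}\det(1+\tau\mu/\pi l)$, which is entire in $\mu$. So \eqref{defF} defines a holomorphic function wherever $i\tau\mu$ has no eigenvalue in $i\pi\mathbb Z\setminus\{0\}$.

Write $\C^m=E\oplus\bar E\oplus E^0$, an orthogonal sum with $E=E_{\rho/2}(\mu)$. The matrix $i\mu_r$ preserves this decomposition. On $E^0$ it equals $i\mu$. On $E$ it equals $M_r=H+ir\eps Y$, where $H=i\mu|_E$, and its eigenvalues on $\bar E$ are those of $-M_r$. The eigenvalues of $\tau M_r$ have real part at least $\rho/2$. Hence $F(x,\cdot)$ is holomorphic near every $\mu_r$.

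The function $\chi$ is entire, and the deformation has compact support. By Stokes' formula, the integral in the statement equals
\begin{equation}\label{deformed}
\int_\so\e^{-i\langle W,\mu_1\rangle}\chi(\mu_1)F(x,\mu_1)\det\Big(\frac{\partial\mu_1}{\partial\mu}\Big)\,d\mu.
\end{equation}

\smallskip
\noindent\emph{Estimate of the integrand.} In the region $|\mu|>2\Lambda$ we have $\mu_1=\mu$, and the contribution is $O(t^{-\infty})$ by Lemma~\ref{size}. Let $|\mu|\leq2\Lambda$, and write $x=\xi+\bar\xi+x^0$ with $\xi\in E$ and $x^0\in E^0$ real. The matrix $\phi(i\mu_1)$ is symmetric because $\phi$ is even. Therefore
$$
x\cdot\phi(i\mu_1)x=2(\phi(M_1)\xi|\xi)+(\phi(i\mu)x^0|x^0),
$$
which has nonnegative real part by Lemma~\ref{accretive}.

Each eigenvalue $Z$ of $\tau M_1$ satisfies $|\sinh Z|\geq\sinh\re Z\geq c\rho\,\e^{\re Z}$. The real parts of these eigenvalues add up to $\tr(H+\Lambda Y)\geq\Lambda\tr Y$. The factors of \eqref{defF} coming from $E^0$ are bounded by $1$. Thus
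$$
|F(x,\mu_1)|\leq t^C\e^{-\Lambda\tr Y}.
$$
Next, $\langle W,\mu_1\rangle=\langle W,\mu\rangle-\eps\tr(WY)$, so $|\e^{-i\langle W,\mu_1\rangle}|\leq\e^{\Lambda\tr Y/2}$ by \eqref{Y}. Finally $|\chi(\mu_1)|\leq C\chi(\mu)$, because $\mu_1-\mu$ is purely imaginary and $O(\eps)$.

The integrand in \eqref{deformed} is therefore at most $t^C\chi(\mu)\e^{-\Lambda\tr Y/2}$. On $\mathcal O'$ the last factor is at most $\e^{-\Lambda/4}=O(t^{-\infty})$. Outside $\mathcal O'$ we have $\chi\leq C\e^{-\rho^2/4\eps^2}=O(t^{-\infty})$. The lemma follows.
\end{proof}

\section{End of the proof of the dispersive estimates}\label{secend}

\subsection{Free groups}
Let $B={\rm Id}$. Choose $u\in\mathcal S(\so)$ with spectrum in the unit ball and $u(0)\neq0$, and take $\omega=u^2$ in \eqref{defK}. Proposition~\ref{bilinear}, with $a=b=1$ and $v=\e^{i\langle z,\cdot\rangle}u$, gives
$$
|K_t^B(x,z)|\leq Ct^{-\frac{k+n}2}.
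$$
By Proposition~\ref{reduction}, this proves the dispersive estimate of Theorem~\ref{thfree}.

\subsection{Averaging over the structure constants}
Let $\mathcal E$ be the space of linear maps from $\R^p$ to $\so$, with the Hilbert--Schmidt scalar product. Fix $\Omega\in\mathcal S(\mathcal E)$ with $\|\Omega\|_{L^2}=1$ and spectrum in the unit ball. Since $\Omega$ is analytic, the probability measure $|\Omega(B)|^2dB$ has the same null sets as Lebesgue measure. We denote its expectation by $\mathbb E$.

\begin{lemma}\label{chain}
Let $q\geq3$ and $x\in\R^m$, and let each of $f_1,\dots,f_q$ be $F_t(x,\cdot)$ or its conjugate. For $\lambda_1,\dots,\lambda_q$ in the unit ball of $\R^p$, set
$$
a_j:={\rm dist}\big(\lambda_j,{\rm Span}(\lambda_1,\dots,\lambda_{j-1})\big),\qquad b_j:={\rm dist}\big(\lambda_j,{\rm Span}(\lambda_{j+1},\dots,\lambda_q)\big).
$$
Then
$$
\Big|\mathbb E\prod_{j=1}^qf_j(B(\lambda_j))\Big|\leq C\Big(\mathbb E|f_1(B(\lambda_1))|^2\ \mathbb E|f_q(B(\lambda_q))|^2\Big)^{\frac12}\prod_{j=2}^{q-1}t^{-\frac k2}(1+ta_jb_j)^{-\frac n2}.
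$$
\end{lemma}

\begin{proof}
Let $M_j$ be the operator of multiplication by $f_j(B(\lambda_j))$ on $L^2(\mathcal E)$, and let $\Omega_j=M_j\cdots M_1\Omega$. The expectation on the left is $(\Omega_{q-1}|M_q^*\Omega)$.

Denote by $\Xi\in\mathcal E$ the Fourier variable. For a subspace $E$ of $\R^p$, let $\PP_E$ be the Fourier multiplier by the indicator function of the set of $\Xi$ whose restriction to $E^\perp$ has norm at most $1$. These orthogonal projections commute with each other and fix $\Omega$. If $E\subset E'$, then $\PP_E=\PP_E\PP_{E'}$. Moreover $\PP_E$ acts only on the variables $B|_{E^\perp}$, so it commutes with $M_j$ when $\lambda_j\in E$.

Let $\PP_j$ and $\PP'_j$ correspond to ${\rm Span}(\lambda_1,\dots,\lambda_j)$ and ${\rm Span}(\lambda_{j+1},\dots,\lambda_q)$. By the properties above, $\PP_j\Omega_j=\Omega_j$ and $\PP'_jM_j=\PP'_jM_j\PP'_{j-1}$. Consequently
$$
\PP'_j\Omega_j=(\PP'_jM_j\PP_{j-1})\,\PP'_{j-1}\Omega_{j-1}.
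$$
Since $\PP'_{q-1}$ fixes $M_q^*\Omega$, iterating this identity gives
$$
|(\Omega_{q-1}|M_q^*\Omega)|\leq\|M_1\Omega\|\,\|M_q^*\Omega\|\prod_{j=2}^{q-1}\|\PP'_jM_j\PP_{j-1}\|.
$$

It remains to bound the operator norms. If $a_jb_j=0$ we use $\|M_j\|\leq Ct^{-k/2}$. Otherwise take $\mu=B(\lambda_j)$ and $B|_{\lambda_j^\perp}$ as coordinates on $\mathcal E$. The dual coordinates are given by $\Xi=W\otimes\lambda_j+\Xi'$, with $W\in\so$ and $\Xi'(\lambda_j)=0$. Take the Fourier transform in $B|_{\lambda_j^\perp}$ and fix $\Xi'$.

The map $W\mapsto(W\otimes\lambda_j)|_{E^\perp}$ multiplies norms by ${\rm dist}(\lambda_j,E)$. So $\PP_{j-1}$ and $\PP'_j$ become the projections of $L^2(\so)$ onto the frequencies in two balls, possibly empty, of radii at most $1/a_j$ and $1/b_j$. The operator $M_j$ is multiplication by $f_j(\mu)$. Proposition~\ref{bilinear} now gives, uniformly in $\Xi'$, the bound $Ct^{-k/2}(1+ta_jb_j)^{-n/2}$.
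\end{proof}

\noindent From now on $\omega$ is the indicator function of the unit ball of $\R^p$.

\begin{proposition}\label{moments}
Let $q\geq4$ be even. Assume that either $\kappa=0$, or $0<\kappa\leq n$ and $\kappa<p+2-q$. Then for $t\geq1$
$$
\mathbb E\,\|K_t^B\|_{L^q}^q\leq Ct^{-\frac{(k+\kappa)(q-2)}2}.
$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $(\lambda_1,\dots,\lambda_q)$ with all $|\lambda_j|\leq1$ and $\sum(-1)^j\lambda_j=0$, equipped with its Lebesgue measure. Then
$$
\int_{\R^p}|K_t^B(x,z)|^q\,dz=C\int_\Gamma\prod_{j=1}^qf_j(B(\lambda_j)),
$$
where $f_j$ is alternately $F_t(x,\cdot)$ and its conjugate. We take the expectation, apply Lemma~\ref{chain}, and integrate in $x$. By the Cauchy--Schwarz inequality and the first bound of Lemma~\ref{size}, the factor involving $f_1$ and $f_q$ has a bounded integral in $x$. Since $0\leq\kappa\leq n$, we obtain
$$
\mathbb E\,\|K_t^B\|_{L^q}^q\leq Ct^{-\frac{(k+\kappa)(q-2)}2}\int_\Gamma\prod_{j=2}^{q-1}(a_jb_j)^{-\frac\kappa2}.
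$$
This settles the case $\kappa=0$. For $\kappa>0$, the Cauchy--Schwarz inequality and the symmetry $j\mapsto q+1-j$ bound the last integral by
$$
C\int_{|\lambda_1|,\dots,|\lambda_{q-1}|\leq1}\ \prod_{j=2}^{q-1}a_j^{-\kappa}\ d\lambda_1\cdots d\lambda_{q-1}.
$$
We integrate in $\lambda_{q-1}$, then in $\lambda_{q-2}$, and so on. Each $a_j$ is the distance from $\lambda_j$ to a subspace of codimension at least $p+2-q>\kappa$, so each integration gives a bounded factor.
\end{proof}

\subsection{The lower bounds for $\sigma(G_B)$}
Let $q$ and $\kappa$ be as in Proposition~\ref{moments}, and let $0\leq\sigma<(k+\kappa)(\frac12-\frac1q)$. The series $\sum_j2^{j\sigma q}\|K_{2^j}^B\|_{L^q}^q$ has finite expectation, so it converges for almost every $B$. Proposition~\ref{reduction} then gives $\sigma(G_B)\geq\sigma$. Using countably many values of $(q,\kappa,\sigma)$, we obtain \eqref{precise}.

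To deduce the lower bound in \eqref{sqrt} we may assume $\sigma_*\geq1$. Put $\gamma=\sqrt{4\sigma_*+6}>3$, and choose an even integer $q$ with $|q-\gamma|\leq1$. Then $q\geq4$, and \eqref{precise} gives
$$
\sigma(G_B)\geq\Big(\frac12-\frac1q\Big)(2\sigma_*+3-q)=\sigma_*+\frac52-\gamma-\frac{(q-\gamma)^2}{2q}\geq\sigma_*+\frac{19}8-\gamma.
$$
Since $\gamma-2\sqrt{\sigma_*}\leq\sqrt{10}-2<11/8$, the right-hand side is at least $(\sqrt{\sigma_*}-1)^2$.

\subsection{Strichartz estimates}
Suppose that \eqref{disp} holds with some $\sigma>0$. Let $q\geq2$ and $2\leq r<\infty$ satisfy $\frac1q\leq\sigma(\frac12-\frac1r)$. By the theorem of Keel and Tao \cite[Theorem~1.2]{kt}, the map $f_0\mapsto\e^{it\LL}\varphi(\LL)f_0$ is bounded from $L^2$ to $L^q(\R,L^r)$. By dilation, \eqref{str} holds for each dyadic piece $\varphi(4^{-j}\LL)f_0$, uniformly in $j\in\mathbb Z$. The Littlewood--Paley inequality for $\LL$ holds on $L^r$, as a consequence of the multiplier theorem of \cite{ch}. Since $q,r\geq2$, it allows us to sum the pieces by Minkowski's inequality. This proves the positive assertions of Corollary~\ref{corstr}.

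\section{Optimality of the dispersive estimates}\label{secopt}

\noindent The radical index $k$ is now arbitrary. We write $V=B(\R^p)$ and $\mu=B(\lambda)$.

\subsection{A lower bound for the kernel}

\begin{lemma}\label{lower}
Let $\mu_0\in V$ have rank $2d$, and let $\alpha\in\N^d$. Assume that $\zeta=\zeta(\alpha,\cdot)$ is smooth on $V$ near $\mu_0$, and that $\zeta(\alpha',\mu_0)\neq\zeta(\mu_0)$ for $\alpha'\neq\alpha$. Let $e_1,\dots,e_p$ be a basis of $V$, let $\gamma_1,\dots,\gamma_p\geq0$, and set
$$
\mathcal B_t:=\Big\{\mu_0+\sum y_je_j:\ |y_j|\leq\delta t^{-\gamma_j}\Big\}.
$$
Assume that, for some $\delta>0$ and all $t\geq1$, $|\zeta(\mu)-D\zeta(\mu_0)\mu|\leq1/t$ on $\mathcal B_t$. Then there is $\varphi\in\mathcal D(]0,\infty[)$ such that for large $t$
$$
\|\e^{it\LL}\varphi(\LL)\|_{L^1\to L^\infty}\geq c\,t^{-\frac k2-\sum\gamma_j}.
$$
\end{lemma}

\begin{proof}
Take $\varphi$ equal to $1$ near $\zeta(\mu_0)$ and to $0$ near all the other $\zeta(\alpha',\mu_0)$, and decrease $\delta$ if necessary. Let $K$ be the kernel of $\e^{it\LL}\varphi(\LL)$. Near $\mu_0$ the sum in \eqref{trace} is finite. By stationary phase in $\nu$, uniformly for $\mu\in\mathcal B_t$,
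$$
K^\lambda(0)=c_0\,t^{-\frac k2}\,\eta_1(\mu)\cdots\eta_d(\mu)\,\big(\e^{it\zeta(\mu)}+O(t^{-1})\big),\qquad c_0\neq0.
$$
Multiply this by $\e^{-itD\zeta(\mu_0)\mu}\,\theta_t(\mu)$, where $\theta_t$ is a fixed nonnegative bump function rescaled to $\mathcal B_t$, and integrate in $\lambda$. The remaining phase stays in $[-1,1]$, so the result has modulus at least $ct^{-k/2}|\mathcal B_t|$. On the other hand, the Fourier transform of the multiplier is bounded in $L^1$, so the result is at most $C\|K\|_{L^\infty}$.
\end{proof}

\subsection{End of the proofs of Theorems~\ref{thgeneric} and~\ref{thfree}}\label{ground}
Fix $\mu_0\in V$ of rank $2d$ and take $\alpha=0$. Then $\zeta(\mu)$ is the sum of the positive eigenvalues of $i\mu$. It is smooth on $V$ near $\mu_0$, and smaller than all the other $\zeta(\alpha',\mu)$. The orthogonal projection $P_\mu$ onto $\ker\mu$ is smooth there too.

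Let $J\in\so$ be equal to $\mu_0(-\mu_0^2)^{-1/2}$ on the range of $\mu_0$, and to $0$ on its kernel. It is a complex structure on the range, which we thereby identify with $\C^d$. Define
$$
\mathfrak u:=\{JM:\ M\text{ Hermitian on }\C^d\}\subset\so.
$$
Since the rank of $\mu_0$ is maximal, $V$ is contained in the space $\{\mu\in\so:P_{\mu_0}\mu P_{\mu_0}=0\}$. In that space $\mathfrak u$ has codimension $N-k(k-1)/2-d^2=n$. As $\mu_0\in\mathfrak u$, the codimension $p'$ of $V\cap\mathfrak u$ in $V$ satisfies
$$
p'\leq\min(p-1,n).
$$

Now $\zeta(\mu)$ is half the trace norm of $\mu$, so $\zeta(\mu)\geq\langle J,\mu\rangle$. Equality holds when $\mu=JM$ with $M>0$. Hence, near $\mu_0$, the function $\zeta-\langle J,\cdot\rangle$ vanishes on $V\cap\mathfrak u$ together with its gradient. In particular the rank hypothesis of \cite{bfg} fails whenever $p>n+1$.

Lemma~\ref{lower} therefore applies, with $\gamma_j=0$ on a basis of $V\cap\mathfrak u$ and $\gamma_j=1/2$ on $p'$ complementary vectors. It gives the lower bound $ct^{-(k+p')/2}\geq ct^{-\sigma_*}$. The proofs of Theorems~\ref{thgeneric} and~\ref{thfree} are complete.

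\subsection{End of the proof of Corollary~\ref{corstr}}
We keep the boxes $\mathcal B_T$ of Section~\ref{ground}, whose volume is $cT^{-p'/2}$. Near $\mu_0$, $P_\mu$ is constant on $V\cap\mathfrak u$. Hence $\|P_\mu-P_{\mu_0}\|\leq CT^{-1/2}$ on $\mathcal B_T$. Let $h\in\mathcal S(\R^k)$ be radial, with compact spectrum and $h(0)=1$. Being radial, it can be evaluated on any $\ker\mu$. Define $f_0$ by
$$
f_0^\lambda(x)={\bf 1}_{\mathcal B_T}(\mu)\,\exp\Big(-\frac14\,x\cdot(-\mu^2)^{\frac12}x\Big)\,h(T^{-\frac12}P_\mu x).
$$
The Gaussian is the ground state of $\LL_\mu$ on the range of $\mu$. So $f_0$ is spectrally localized in a fixed compact subset of $]0,\infty[$, and the right-hand side of \eqref{str} is at most $CT^{(k-p')/4}$. The propagator multiplies $f_0^\lambda$ by $\e^{it\zeta(\mu)}$ and replaces $h$ by $\e^{-i(t/T)\Delta}h$.

Let $\delta'$ be small, and consider the points such that
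$$
|t|\leq\delta'T,\qquad|x-P_{\mu_0}x|\leq\delta',\qquad|P_{\mu_0}x|\leq\delta'T^{\frac12},
$$
and such that $\lambda\cdot z+t\langle J,\mu\rangle$ varies by at most $\delta'$ over $\mathcal B_T$. At these points the integrand in the inversion formula has modulus bounded below and almost constant argument. Thus $|\e^{it\LL}f_0(x,z)|\geq cT^{-p'/2}$. For each such $t$, these points $(x,z)$ form a set of measure $cT^{(k+p')/2}$. Therefore \eqref{str} implies
$$
T^{\frac1q+\frac{k+p'}{2r}-\frac{p'}2}\leq CT^{\frac{k-p'}4}.
$$
Letting $T\to\infty$, we find $\frac1q\leq\frac{k+p'}2(\frac12-\frac1r)\leq\sigma_*(\frac12-\frac1r)$.

\subsection{Proof of Proposition~\ref{proploss}}
Here $k\leq1$ and $\sigma_*=(k+p-1)/2$. Put $\ell=\lfloor\sqrt p/2\rfloor-1\geq1$. Since $p\leq n+1\leq(d+1)^2$, we have
$$
2\ell+1\leq d\qquad\text{and}\qquad\frac{\ell(\ell+1)}2\leq p-1-\ell\leq n.
$$
We shall produce a critical point of corank $\ell$ which survives perturbations of $B$.

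Identify $\R^m$ with $\C^d\times\R^k$. Let $J$ be multiplication by $i$ on $\C^d$, extended by $0$, and define $\mathfrak u$ as above. Then $\dim\mathfrak u^\perp=n$. Set
$$
\mu_0=J\,{\rm diag}(2I_\ell,3,4I_{d-\ell-1}),\qquad\zeta=\zeta(0,\cdot)+2\eta_{\ell+1}.
$$
The function $\zeta$ is one of the $\zeta(\alpha,\cdot)$, and it is smooth near $\mu_0$ in $\so$. No other $\zeta(\alpha',\mu_0)$ equals $\zeta(\mu_0)$, because $3$ is not a sum of $2$'s and $4$'s.

Let $H$ be the Hessian of $\zeta$ at $\mu_0$. The gradient there is $W_0=J\,{\rm diag}(w_1,\dots,w_d)$, with $w_{\ell+1}=3$ and the other $w_j$ equal to $1$. Differentiating the identity $\nabla\zeta(U\mu_0U^{-1})=UW_0U^{-1}$ gives $H\circ\ad\mu_0=\ad W_0$. So $H$ preserves $\mathfrak u^\perp$. Its eigenvalues there are $(w_i+w_j)/(\eta_i+\eta_j)$ for $i<j$, and also $w_j/\eta_j$ if $k=1$. They are all positive.

For $v\in\R^\ell$ and a real symmetric $\ell\times\ell$ matrix $S$, set
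$$
\nu(S,v):=J\begin{pmatrix}S&v&0\\{}^tv&0&{}^tv\\0&v&0\end{pmatrix}\in\mathfrak u,
$$
the matrix being completed by zeros to size $d$. The eigenvalue $\eta=\eta_{\ell+1}(\mu_0+\nu(S,v))$ solves
$$
\eta-3=v\cdot\big((\eta-2-S)^{-1}+(\eta-4)^{-1}\big)v.
$$
It follows that
\begin{equation}\label{cubic}
\zeta(\mu_0+\nu(S,v))=\zeta(\mu_0)+\tr S+2\,v\cdot Sv+O(|S|^4+|v|^4).
\end{equation}

Choose a subspace $\mathfrak y\subset\mathfrak u^\perp$ of dimension $p-1-\ell$, and a linear map $y\mapsto S(y)$ from $\mathfrak y$ onto the symmetric $\ell\times\ell$ matrices. For a small $\vartheta>0$, define an injective map on $\R\times\mathfrak y\times\R^\ell\simeq\R^p$ by
$$
B_0(r,y,v):=r\mu_0+\vartheta y+\nu(S(y),v).
$$
For $B$ near $B_0$, put $\Phi^B(y,v)=\zeta(B(1,y,v))$. When $B=B_0$, the properties of $H$ and \eqref{cubic} show that, at the origin, the block $\Phi^B_{yy}$ of the Hessian is invertible, while $\Phi^B_{yv}$ and $\Phi^B_{vv}$ vanish. Consider the Schur complement
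$$
\Sigma_B(y):=\big(\Phi^B_{vv}-\Phi^B_{vy}(\Phi^B_{yy})^{-1}\Phi^B_{yv}\big)(y,0).
$$
We have $\Sigma_{B_0}(0)=0$, and \eqref{cubic} gives $D\Sigma_{B_0}(0)y=4S(y)+O(\vartheta|y|)$. Fix $\vartheta$ so small that this differential maps onto the symmetric matrices. By the implicit function theorem, for every $B$ in a neighborhood of $B_0$ there is a small $y_B$ with $\Sigma_B(y_B)=0$. The Hessian of $\Phi^B$ at $(y_B,0)$ then has a kernel of dimension $\ell$.

We apply Lemma~\ref{lower} on $G_B$ at the point $\mu_B=B(1,y_B,0)$. We take $\gamma_j=0$ for the vector $\mu_B$ itself. We take $\gamma_j=1/3$ for the images under $B(0,\cdot,\cdot)$ of a basis of that kernel, and $\gamma_j=1/2$ for the images of $p-1-\ell$ complementary vectors. The condition on $\mathcal B_t$ follows from Taylor's formula and the homogeneity of $\zeta$. Hence
$$
\sigma(G_B)\leq\frac k2+\frac\ell3+\frac{p-1-\ell}2=\sigma_*-\frac\ell6\,.
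$$
Since $\ell\geq\sqrt p/2-2$, Proposition~\ref{proploss} is proved.

\end{document}
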